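# A short proof of the deformed unitary Howe duality

Claude

*Autonomous unpublished manuscript*

## 1. Background and what is new

Heckman [3] showed that the harmonic $\mathfrak{sl}_2$ survives when derivatives are replaced by Dunkl operators. Ørsted, Somberg and Souček [4] did the same for $\mathfrak{osp}(1|2)$, and Ciubotaru and De Martino [5] for $\mathfrak{spo}(2|2)$ acting on differential forms.

Ciubotaru, De Bie, De Martino and Oste [1] treated the unitary dual pairs, deforming the duality of [2]. Their main theorem is that $\mathfrak u(2|1)$ and $\mathfrak u(1,1)$ survive for every real reflection group in even dimension (Theorem A below). They deduce joint decompositions of the standard modules (Theorem B). For dihedral groups they make these explicit (Theorem C), extending Dunkl's description of dihedral harmonics [8]. The original proofs are the only ones I know. The later papers [6, 7] focus on the centraliser of $\mathfrak{osp}(1|2)$.

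This note gives simpler proofs of all three results in their original generality. The statements are due to [1], and no lemma from that paper is assumed.

| Result | Proof in [1] | Proof here |
|---|---|---|
| Theorem A | Quotes Heckman's relations and proves three commutator lemmas and the scalar case. Then treats ten anticommutators, six of them by double sums. | One Clifford square gives nine of the ten odd relations, and one double sum gives the last. Heckman's relations and the scalar case are proved along the way. |
| Theorem B | Quotes the $\mathfrak{sl}_2$ decomposition. Then splits spinor harmonics by four explicit projections, with case distinctions for vanishing denominators. | One orthogonality argument covers both pairs, with no formulas or cases. |
| Theorem C | Computes six identities from the roots and finds $[Z_0,z^k]$ by induction. Treats one- and two-dimensional representations separately, and uses the Scasimir element for spinors. | The scalar and spinor spectra are read off from the Euler identity (6). No commutator with $z^k$ is computed. |

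Several ingredients are borrowed. Splitting a square by degree imitates the derivation of $\partial^2=\bar\partial^2=\{\partial,\bar\partial\}=0$ from $d^2=0$. Identity (2) is the $SL_2$-covariant form of the Cherednik relations, as in [6]. Step 4 is a form of the Jacobi argument in [1]. Section 4 is the classical Fischer orthogonality argument. Positivity of the Euler operator is used as in [9] and [5, Lemma 2.2].

## 2. Notation

Let $G\subset O(2n)$ be a finite reflection group. For each reflection $s$ choose a unit root $\alpha_s\in\mathbb R^{2n}$. Let $c$ be a conjugation-invariant complex function on the reflections, and put $\sigma=\sum_s c(s)s$.

The rational Cherednik algebra $\mathbb H$ is generated by $G$ and two families $x_1,\dots,x_{2n}$ and $\xi_1,\dots,\xi_{2n}$. Each family is commutative and transforms under conjugation by $G$ like the standard basis of $\mathbb R^{2n}$. The remaining relation is
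$$[\xi_j,x_k]=\kappa_{jk}:=\delta_{jk}-2\sum_s c(s)\,\alpha_{s,j}\alpha_{s,k}\,s. \tag{1}$$

Apart from textbook facts, we use only the PBW theorem for $\mathbb H$ [10]. It says that, for the filtration by degree in $x$ and $\xi$, the associated graded algebra is $\mathbb C[x,\xi]\rtimes G$.

Let $\mathcal C$ be the complex Clifford algebra on $e_1,\dots,e_{2n}$, with $\{e_j,e_k\}=2\delta_{jk}$. We work in $\mathbb H\otimes\mathcal C$. Every orthogonal complex structure is standard in some orthonormal basis, so there is no loss of generality in setting, for $1\le j\le n$,
$$z_j=x_j+ix_{n+j},\qquad \zeta_j=\tfrac12(\xi_j-i\xi_{n+j}),\qquad f_j=\tfrac12(e_j-ie_{n+j}),\qquad a_{s,j}=\alpha_{s,j}+i\alpha_{s,n+j}.$$
Replacing $i$ by $-i$ defines $\bar z_j,\bar\zeta_j,f_j^\dagger,\bar a_{s,j}$. Then $\{f_j^\dagger,f_k\}=\delta_{jk}$ and $\{f_j,f_k\}=\{f_j^\dagger,f_k^\dagger\}=0$.

The operators of [1] are
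$$E_+=\tfrac12\sum x_j^2,\qquad E_-=-\tfrac12\sum\xi_j^2,\qquad Z_0=\sum(\bar z_j\bar\zeta_j-z_j\zeta_j),$$
$$H=\sum x_j\xi_j+n-\sigma=\sum(z_j\zeta_j+\bar z_j\bar\zeta_j)+n-\sigma,$$
$$F_+=\sum\bar z_jf_j^\dagger,\qquad F_-=2\sum\zeta_jf_j^\dagger,\qquad \bar F_+=\sum z_jf_j,\qquad \bar F_-=2\sum\bar\zeta_jf_j,$$
$$\Omega_c=\sum_sc(s)\,s\Big(1-2\sum_{j,k}\bar a_{s,j}a_{s,k}f_j^\dagger f_k\Big),$$
$$Z_1=Z_0-\Omega_c,\qquad Z_2=\sum f_j^\dagger f_j-\tfrac n2,\qquad Z=2Z_2-Z_1 .$$
Fix $\epsilon\in\mathbb R$, put $T=Z_0+\epsilon\sigma$, and define
$$\mathfrak g=\operatorname{span}(E_\pm,H,Z_1,Z_2,F_\pm,\bar F_\pm),\qquad \mathfrak l=\operatorname{span}(E_\pm,H,T).$$
For real $c$, let $*$ be the conjugate-linear anti-involution with $x_j^*=\xi_j$, $s^*=s$ and $e_j^*=e_j$.

## 3. The main theorem

Call a pair $(Y_+,Y_-)$ a *doublet* if
$$[H,Y_\pm]=\pm Y_\pm,\qquad [E_\pm,Y_\pm]=0,\qquad [E_\pm,Y_\mp]=-Y_\pm .$$

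**Theorem A** ([1, Theorems 3.2 and 5.4]). *For every $G$ and $c$:*

**(a)** $[H,E_\pm]=\pm2E_\pm$ *and* $[E_+,E_-]=H$. *The pairs $(F_+,F_-)$ and $(\bar F_+,\bar F_-)$ are doublets.*

**(b)** $\{F_a,F_b\}=\{\bar F_a,\bar F_b\}=0$ *for all signs $a,b$, and*
$$\{F_\pm,\bar F_\pm\}=\pm2E_\pm,\qquad \{F_\pm,\bar F_\mp\}=H\mp Z.$$

**(c)** *$Z_1-Z_2$ is central in $\mathfrak g$, and $T$ is central in $\mathfrak l$. Moreover*
$$[Z,H]=[Z,E_\pm]=0,\qquad [Z,F_\pm]=F_\pm,\qquad [Z,\bar F_\pm]=-\bar F_\pm .$$

**(d)** *$\mathfrak g\cong\mathfrak{gl}(2|1)$ and $\mathfrak l\cong\mathfrak{gl}_2$. For real $c$ we have $F_\pm^*=\bar F_\mp$ and $E_\pm^*=-E_\mp$, and $H,T,Z_1,Z_2$ are self-adjoint. The resulting real forms are $\mathfrak u(1,1|1)$, written $\mathfrak u(2|1)$ in [1], and $\mathfrak u(1,1)$.*

**Proof.** For a scalar variable $t$, put $X_j(t)=x_j+t\xi_j$. Since $\kappa_{jk}=\kappa_{kj}$,
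$$[X_j(t),X_k(t')]=(t-t')\,\kappa_{jk}. \tag{2}$$
Since $\sum_j\kappa_{jj}=2n-2\sigma$, we have $H=\frac12\sum\{x_j,\xi_j\}$. Hence
$$Q(t):=\tfrac12\sum_jX_j(t)^2=E_++tH-t^2E_- .$$

*Step 1: the doublets.* A reflection $s$ anticommutes with $\sum_j\alpha_{s,j}X_j(t)$. So the reflection terms of (1) drop out of the following sum:
$$[Q(t),X_k(t')]=\tfrac12(t-t')\sum_j\{X_j(t),\kappa_{jk}\}=(t-t')X_k(t). \tag{3}$$
The six coefficients of (3) say exactly that $(x_k,\xi_k)$ is a doublet. The pairs $(F_+,F_-)$ and $(\bar F_+,\bar F_-)$ are $\mathcal C$-linear combinations of these pairs, so they are doublets too. The Leibniz rule gives $[H,E_\pm]=\pm2E_\pm$ and $[E_+,E_-]=\frac12\sum\{x_j,\xi_j\}=H$. This proves (a).

*Step 2: one square.* Put $F(t)=F_++tF_-$ and $\bar F(t)=\bar F_++t\bar F_-$. By the definitions,
$$D(t):=\sum_jX_j(t)e_j=F(t)+\bar F(t).$$
By (2) the $X_j(t)$ commute with one another, so $D(t)^2=2Q(t)$. Under $\operatorname{ad}Z_2$, the elements $F_\pm$, $\bar F_\pm$ and $Q(t)$ have weights $1$, $-1$ and $0$. Separating weights gives
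$$F(t)^2=0,\qquad \bar F(t)^2=0,\qquad \{F(t),\bar F(t)\}=2Q(t). \tag{4}$$
The nine coefficients of (4) are the eight relations in (b) that do not involve $Z$, together with
$$\{F_+,\bar F_-\}+\{F_-,\bar F_+\}=2H. \tag{5}$$

*Step 3: the remaining bracket.* By (1), $[\zeta_j,z_k]=\delta_{jk}-\sum_sc(s)\bar a_{s,j}a_{s,k}s$. Therefore
$$\begin{aligned}\{F_-,\bar F_+\}&=2\sum_jz_j\zeta_j+2\sum_{j,k}[\zeta_j,z_k]f_j^\dagger f_k\\&=(H-n+\sigma-Z_0)+(2Z_2+n-\sigma+\Omega_c)=H+Z.\end{aligned}$$
With (5), this proves (b).

*Step 4: the centre.* An element $Y$ with $Y^2=0$ commutes with every anticommutator $\{Y,Y'\}$. So $F_\pm$ and $\bar F_\mp$ commute with $H\mp Z$. By their weights, they also commute with $H\mp Z_2$.

Hence $Z_2-Z=Z_1-Z_2$ commutes with all four odd elements, and so with their anticommutators. These elements and $Z_1-Z_2$ itself span $\mathfrak g$, so $Z_1-Z_2$ is central. Thus $Z$ and $Z_1$ have the same brackets with $\mathfrak g$ as $Z_2$, which gives the relations in (c).

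The group $G$ commutes with $Q(t)$, so $\Omega_c$ and $\sigma$ do too. Hence $T=Z_1+\Omega_c+\epsilon\sigma$ commutes with $Q(t)$. This proves (c).

*Step 5: identification.* The elements $E_\pm,F_\pm,\bar F_\pm$ have distinct nonzero $(H,Z_2)$-weights, while $H,Z_1,Z_2$ have weight zero. By PBW, the first six are nonzero and the last three are independent, as are $H$ and $T$. So the spanning sets of $\mathfrak g$ and $\mathfrak l$ are bases.

Let $I_{ab}$ be the matrix units of $\mathfrak{gl}(2|1)$, with index $3$ odd. Then (a)–(c) are its bracket table in the basis
$$E_+=I_{12},\quad E_-=I_{21},\quad H=I_{11}-I_{22},\quad Z_1=-I_{11}-I_{22},\quad Z_2=I_{33},$$
$$(F_+,F_-,\bar F_+,\bar F_-)=\sqrt2\,(I_{32},\,I_{31},\,I_{13},\,-I_{23}).$$
For $\mathfrak l$, use the upper left block with $T$ in place of $Z_1$.

The $*$-relations follow from $z_j^*=2\zeta_j$, $\bar z_j^*=2\bar\zeta_j$ and $f_j^*=f_j^\dagger$. In matrices, they say that $*$ is the adjoint for the Hermitian form $\operatorname{diag}(1,-1\,|\,1)$. This proves (d). ∎

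## 4. The joint decompositions

Let $V$ be an irreducible $G$-module, and let $N$ be the scalar by which $\sigma$ acts on it. The standard module is $M=\mathbb C[x]\otimes V$, where the $\xi_j$ kill $V$. Since $[H,x_j]=x_j$, the element $H$ acts on the degree-$k$ part $M_k$ by $k+n-N$. Let $\mathbb S=\bigwedge(f_1^\dagger,\dots,f_n^\dagger)$ be the spinor module. On its degree-$l$ part $\mathbb S^l$ we have $Z_2=l-n/2$.

As in [1], assume that $c$ is real and that $M$ is *unitary*: it has a positive definite inner product for which $*$ is the adjoint. This holds for real $c$ near $0$ [5, Lemma 2.2]. Then $M\otimes\mathbb S$ is unitary too. Put
$$\mathcal H_k=M_k\cap\ker E_-,\qquad \mathcal M_k^l=(\mathcal H_k\otimes\mathbb S^l)\cap\ker F_-\cap\ker\bar F_- .$$
A further subscript $\nu$ denotes the $\nu$-eigenspace of $T$ in $\mathcal H_k$, or of $Z_1$ in $\mathcal M_k^l$. Write $L(\mu)$ for the irreducible module of lowest weight $\mu$, with respect to $(H,T)$ or $(H,Z_1,Z_2)$.

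**Theorem B** ([1, Corollaries 3.9 and 5.9]). *As modules for $\mathfrak l$, respectively $\mathfrak g$, and its centraliser,*
$$M\cong\bigoplus_{k,\nu}\mathcal H_{k,\nu}\otimes L(k+n-N,\nu),$$
$$M\otimes\mathbb S\cong\bigoplus_{k,l,\nu}\mathcal M^l_{k,\nu}\otimes L\big(k+n-N,\nu,l-\tfrac n2\big).$$
*All $\nu$ that occur are real, and distinct summands have distinct lowest weights.*

**Proof.** Let $(W,\mathfrak a)$ be $(M,\mathfrak l)$ or $(M\otimes\mathbb S,\mathfrak g)$. Write $\mathfrak a=\mathfrak a_-\oplus\mathfrak a_0\oplus\mathfrak a_+$ according to the sign of the $H$-weight. Let $W^0$ be the joint kernel of $\mathfrak a_-$.

The graded pieces of $W$ are finite-dimensional, and they are orthogonal because $H^*=H$. Since $\mathfrak a_+^*=\mathfrak a_-$, we have an orthogonal sum $W=W^0\oplus\mathfrak a_+W$. By induction on degree, $W^0$ generates $W$. The algebra $\mathfrak a_0$ is spanned by commuting self-adjoint operators, so $W^0$ has an orthonormal basis of weight vectors with real weights.

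Let $v$ be a vector of this basis. Ordering monomials in $\mathfrak a$ shows that the submodule it generates is $L_v=\mathbb Cv\oplus\mathfrak a_+L_v$. Orthogonal complements of submodules are submodules, which has two consequences.

- Any other basis vector $w$ is orthogonal to $L_v$. Hence $L_w\perp L_v$.
- A proper submodule $P\subset L_v$ is graded and omits $v$, so it lies in higher degrees. Hence $v\perp P$, so $L_v\perp P$ and $P=0$.

Thus $W=\bigoplus_vL_v$, and each $L_v$ is an irreducible lowest weight module. Collecting equal weights gives $\bigoplus_\mu W^0_\mu\otimes L(\mu)\cong W$. The map is $w\otimes av_\mu\mapsto aw$, where $a\in U(\mathfrak a)$ and $v_\mu$ is the lowest vector of $L(\mu)$, so it commutes with the centraliser. ∎

## 5. Dihedral groups

Let $n=1$, and drop the index from $z,\zeta,f$. Let $G$ be dihedral of order $2m$, and put $\omega=e^{2\pi i/m}$. The reflections $s_j$, for $j\in\mathbb Z/m$, act by $z\mapsto\omega^j\bar z$ and $\bar z\mapsto\omega^{-j}z$.

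Fix $k\ge1$ and put $d=k-N$. Attach to $V$ one or two triples $(v,\bar v,b)$:

- If $V$ is a character $\chi$, take $v=\bar v=1$ and $b=\sum_jc(s_j)\chi(s_j)\omega^{jk}$.
- If $V$ has a basis $v_\pm$ with $s_jv_\pm=\omega^{\pm ju}v_\mp$, take $(v,\bar v)=(v_\pm,v_\mp)$ and $b=\sum_jc(s_j)\omega^{j(k\pm u)}$. In this case $N=0$.

The numbers $b$ are the $\sigma_{\tau,k}$ of [1]. They are real because $s_j$ and $s_{-j}$ are conjugate. For each triple, the vectors $p=z^k\otimes v$ and $\bar p=\bar z^k\otimes\bar v$ satisfy
$$\sigma p=b\bar p,\qquad \sigma\bar p=bp.$$
Taken over all triples, they form a basis of $M_k$ modulo $E_+M_{k-2}=z\bar zM_{k-2}$. Define
$$\lambda=\sqrt{d^2-(1-\epsilon^2)b^2},\qquad \operatorname{Proj}_k=\sum_{j=0}^{\lfloor k/2\rfloor}\frac{E_+^jE_-^j}{j!\,(d-1)(d-2)\cdots(d-j)} .$$

**Theorem C** ([1, Theorem 4.3 and Section 6]). *Suppose that $M$ is unitary.*

**(a)** *Each $\lambda$ is positive. The vectors*
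$$h^+=\operatorname{Proj}_k\big[(d+\lambda)\bar p-(1-\epsilon)b\,p\big],\qquad h^-=\operatorname{Proj}_k\big[(d+\lambda)p-(1+\epsilon)b\,\bar p\big],$$
*taken over all triples, form a basis of $\mathcal H_k$, and $Th^\pm=\pm\lambda h^\pm$. On $M_0$ we have $T=\epsilon N$. Applying powers of $E_+$ to these eigenvectors gives an eigenbasis of $M$.*

**(b)** *The vectors $h^+\otimes1$ with $\epsilon=-1$ form a basis of $\mathcal M_k^0$. The vectors $h^-\otimes f^\dagger$ with $\epsilon=1$ form a basis of $\mathcal M_k^1$. On $\mathcal M_k^l$, including for $k=0$, we have $Z_1=(-1)^l(k-N)$.*

**Proof.** On $M_k$, the Euler operator $z\zeta+\bar z\bar\zeta=H-1+\sigma$ equals $d+\sigma$. Since $Z_0=\bar z\bar\zeta-z\zeta$, we obtain
$$Z_0=(d+\sigma)-2z\zeta=-(d+\sigma)+2\bar z\bar\zeta\qquad\text{on }M_k. \tag{6}$$

(a) Let $w\in M_k$. By (6), the $\bar z^k$-coefficient of $Z_0w$ is that of $(d+\sigma)w$, and its $z^k$-coefficient is that of $-(d+\sigma)w$. So, modulo $z\bar zM_{k-2}$,
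$$Tp\equiv-d\,p+(1+\epsilon)b\,\bar p,\qquad T\bar p\equiv d\,\bar p-(1-\epsilon)b\,p.$$
This $2\times2$ matrix has square $\lambda^2$. Hence $T$ acts by $\lambda$ on the class of $(\lambda+T)\bar p$, and by $-\lambda$ on the class of $(\lambda-T)p$. These are the two bracketed vectors in the statement.

The Euler operator also equals $x_1x_1^*+x_2x_2^*$. It is positive definite on $M_k$, because $M_k=x_1M_{k-1}+x_2M_{k-1}$. Its eigenvalues on $p\pm\bar p$ are $d\pm b$, so $d>|b|$. It follows that $\lambda>0$ and that the two classes are nonzero, hence independent. The same inequality in degree $k-j$ gives $d-j>0$ for $j<k$, so $\operatorname{Proj}_k$ is well defined.

For $w\in M_k$, the $\mathfrak{sl}_2$ relations give
$$E_-E_+^jE_-^jw=E_+^jE_-^{j+1}w-j(d-j)E_+^{j-1}E_-^jw.$$
So $E_-\operatorname{Proj}_kw$ telescopes to zero. Also $\operatorname{Proj}_kw\equiv w$. Thus $\operatorname{Proj}_k$ is the projection onto the first summand of the $T$-stable decomposition $M_k=\mathcal H_k\oplus E_+M_{k-2}$. This proves the claims about $h^\pm$. Finally, $Z_0$ kills $M_0$, and the last assertion follows from Theorem B.

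(b) Here $F_-=2\zeta f^\dagger$, $\bar F_-=2\bar\zeta f$ and $E_-=-2\zeta\bar\zeta$. So the kernels of $\zeta$ and $\bar\zeta$ on $M_k$ lie in $\mathcal H_k$, and
$$\mathcal M_k^0=\ker\zeta\otimes1,\qquad \mathcal M_k^1=\ker\bar\zeta\otimes f^\dagger .$$
Multiplication by $z$ or $\bar z$ is injective. By (6), these kernels are therefore the $d$-eigenspace of $Z_0-\sigma$ and the $(-d)$-eigenspace of $Z_0+\sigma$. This also holds for $k=0$. Part (a) supplies the bases, since $\lambda=d$ when $\epsilon=\pm1$.

Finally, $\Omega_c=\sigma(1-2f^\dagger f)$. So $Z_1=Z_0-(-1)^l\sigma$ on $M\otimes\mathbb S^l$, which gives the stated eigenvalue. ∎

For completeness, we also determine the dihedral centralisers, which [1] deduces from known descriptions of the $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ centralisers. For a rotation $g\in G$, let $\tilde g\in\operatorname{Spin}(2)\subset\mathcal C$ be a lift. Conjugation by $\tilde g$ acts as $g$ on $e_1,e_2$.

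**Proposition D** ([1, Propositions 4.5 and 6.2]). *The centraliser of $\mathfrak l$ in $\mathbb H$ is generated by $C=T$ and the rotations $g\in G$. The centraliser of $\mathfrak g$ in $\mathbb H\otimes\mathcal C$ is generated by $C=Z_1-Z_2$ and the elements $g\otimes\tilde g$.*

**Proof.** Rotations commute with $\mathfrak l$. The elements $g\otimes\tilde g$ commute with $Z_2$ and with the coefficients of $D(t)$, which together generate $\mathfrak g$.

Conversely, let $a$ lie in the centraliser. By Step 1, $\mathfrak{sl}_2$ preserves the PBW filtration. It acts on leading terms through the two doublets $(x_j,\xi_j)$, and trivially on $G$ and $\mathcal C$. Every invariant polynomial is a polynomial in $\Delta=x_1\xi_2-x_2\xi_1$, because $SL_2$ is transitive on $2\times2$ matrices of given nonzero determinant. The leading term of $C$ is $i\Delta$, so
$$a=C^r\sum_{g\in G}g\otimes w_g+\text{lower terms},$$
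with $w_g$ in $\mathbb C$ or $\mathcal C$ respectively.

Reflections negate $\Delta$, so the leading term of $[C,a]=0$ forces $w_g=0$ for every reflection $g$. In the spinor case, the leading term of $[D(0),a]=0$ shows that each $g\otimes w_g$ commutes with $x_1e_1+x_2e_2$. Then $\tilde g^{-1}w_g$ commutes with $e_1$ and $e_2$, so it is a scalar.

In both cases, $C^r\sum_g g\otimes w_g$ lies in the stated algebra. Subtract it from $a$ and induct on the degree. ∎
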